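\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\prob}[1]{\mathrm{Pr}\left(#1\right)}
\newcommand{\bt}{T_{\mathrm{B}}}
\newcommand{\gt}{T_{\mathrm{G}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\begin{document}
\title{A Short Analysis of Infectious Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $m$ agents that walk at random on an $n$-node grid and pass
on rumors when they meet. Pettarin, Pietracaprina, Pucci and Upfal showed
that \emph{broadcasting}, in which an agent moves only after it is
informed, and \emph{gossiping}, in which everyone moves and has a rumor to
spread, both take $\tilde\Theta(n/\sqrt m)$ steps with high probability.
We give a short, self-contained proof of this theorem. Both upper bounds
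follow from one hitting estimate and union bounds over the independent
walks. For gossiping, the main step is to connect two given trajectories
by a third agent, whose walk is read backward and forward from one
instant. Both lower bounds follow from one first-moment count, which also
removes the factor $\log^2 n$ lost in the original bounds.
\end{abstract}

\section{Introduction}
Place $m$ agents at independent, uniformly chosen nodes of the $n$-node
square grid $G_n$, and let agents that occupy the same node pool what they
know. Pettarin, Pietracaprina, Pucci and Upfal~\cite{PPPU10} studied two
versions of this system.

\medskip
\noindent{\bf Broadcasting scenario:}
There is one rumor, known at first only to a source agent. Each agent
stands still until it learns the rumor, and walks at random from then on.
The \emph{broadcasting time} $\bt$ is the time at which the last agent
learns it.

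\medskip
\noindent{\bf Gossiping scenario:}
Each agent has a rumor of its own and walks at random from the start. The
\emph{gossiping time} $\gt$ is the earliest time at which everyone knows
everything.

\medskip
Their main theorem is that $\bt$ and $\gt$ are $\tilde\Theta(n/\sqrt m)$
with high probability, where the tilde hides powers of $\log n$. More
precisely, both times are $\tilde O(n/\sqrt m)$ and
$\Omega(n/(\sqrt m\log^2 n))$. We reprove these four bounds in
Theorems~\ref{theo:UBB}--\ref{theo:LBG}, which are numbered as
in~\cite{PPPU10} and cover all $2\le m\le n$. For $m\ge\log^7 n$, for
instance, they give
\[
  \frac{n}{8\sqrt m}\;<\;\bt,\,\gt\;\le\;
  O\left(\frac{n\log^{3/2}n}{\sqrt m}\right)
\]
with probability $1-O(1/n^2)$. The upper bound has the power of $\log n$
obtained in~\cite{PPPU10}, and the lower bound is larger by a factor of
order $\log^2 n$.

The hardest of the four bounds is the upper bound on $\gt$. The earlier
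proofs build up a crowd of informed agents near each cell of a
tessellation, and then show that the crowd keeps renewing itself as its
members wander off. We never count informed agents. We fix a route and
choose, for each stage, one agent that happens to linger in the right
place at the right time. Given the trajectories of two consecutive such
agents, all the others are independent trials at meeting first one and
then the other, and some trial succeeds.

\subsection{Related work}
The closest work is~\cite{PPPU10} and its successor~\cite{PPPU11}, which
treats moving agents with a transmission radius. Both follow the plan just
described for the upper bound. For the lower bound, both control the sizes
of clusters of nearby agents (``islands'') and then the advance of the
informed region. Lam et al.~\cite{LLMSW12} extend the analysis to higher
dimensions. We know of no simpler proof of the planar theorem than those
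of~\cite{PPPU10,PPPU11}. Ours needs no renewal argument, islands, auxiliary
binomial model or Chernoff bounds on numbers of agents. It also avoids the
results on hitting probabilities and on the variance of the range that are
quoted there.

We keep several things from~\cite{PPPU10}: the length scale, the use of
reflection, the separate treatment of small $m$, and the cell-to-cell step
for broadcasting. Our Lemma~\ref{lemm:hit} uses the classical
first-passage decomposition, as does \cite[Lemma~9]{PPPU10}, but against a
fixed trajectory. The latter lemma needs a parity hypothesis, since walks
at odd distance cannot meet until one of them takes a boundary loop. Later
papers avoid this issue by letting agents pause~\cite{PPPU11} or
communicate at distance one~\cite{LLMSW12}. Our Lemma~\ref{lemm:unfold}
resolves it in the original model.

The idea behind our lower bounds is due to Kesten and
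Sidoravicius~\cite[Theorem~1]{KS05}, who bound the speed of an infection on
$\Z^d$ by counting \emph{genealogical paths}. We observe that in the
present model the count is a binomial sum, which displays the right
dependence on $m/n$. For the frog model, that is, the Broadcasting
scenario, spliced paths are also used in~\cite{BDDHJ18} and by Fukushima
and Kubota~\cite{FK26}. By a longer argument, the latter find the exact
order $\sqrt{|\log\rho|/\rho}$ of the time per unit distance on the
infinite lattice $\Z^2$ at small density $\rho$. We do not aim at that
precision.

Two other ingredients have precedents. Freezing one trajectory and letting
other walks hit it is a familiar device, see~\cite{Oliveira10,GS17}, and
delivery through one mobile intermediary goes back to Grossglauser and
Tse~\cite{GT02}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the model and proves the two lemmas shared
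by the upper bounds. Section~\ref{sec:bs} deals with broadcasting and
Section~\ref{sec:gs} with gossiping.

\section{Preliminaries}\label{sec:prelim}
Let $L=\sqrt n$. The nodes of $G_n$ are $\{1,\dots,L\}^2$. At each step a
walk picks one of the four directions uniformly and moves that way, except
that it takes a self-loop if the move would leave the grid. The uniform
distribution is stationary. As in~\cite{PPPU10}, we take $2\le m\le n$.
Logarithms are natural, all constants are absolute, and $n$ is
sufficiently large.

The agents are $1,\dots,m$, and agent $1$ is the source. We sample in
advance independent walks $X_1,\dots,X_m$ with uniform starting nodes. In
the Gossiping scenario, agent $a$ is at $X_a(t)$ at time $t$. In the
Broadcasting scenario it waits at $X_a(0)$, and it is at $X_a(t)$ exactly
$t$ steps after being informed.

Besides Stirling's formula, we use only the maximal inequalities of
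Kolmogorov~\cite{Feller68} and Hoeffding~\cite{Hoeffding63}: if $M_t$ are
the partial sums of independent, centered variables with values in
$[-1,1]$, then for $\lambda>0$
\begin{equation}\label{eq:max}
  \prob{\max_{t\le T}|M_t|\ge\lambda}\le
  \min\left\{\frac{\mathrm{Var}(M_T)}{\lambda^2},\;
  2e^{-\lambda^2/(2T)}\right\}.
\end{equation}

Let $f:\Z\to\{1,\dots,L\}$ be the $2L$-periodic map whose values at
$1,\dots,2L$ are $1,2,\dots,L,L,\dots,2,1$. Applied to both coordinates,
$f$ folds a simple random walk on $\Z^2$ into a walk on $G_n$, and it does
not increase distances.

We use $f$ to dispose of the boundary and of parity together. Let
$H=(\Z/2L\Z)^2$, with the cyclic $\ell_\infty$ distance. It has $4n$
\emph{points} and diameter $L$. In one step of a \emph{lazy walk} on $H$,
the two coordinates change independently by $-1,0,1$ with probabilities
$\frac14,\frac12,\frac14$.

\begin{lemm}\label{lemm:unfold}
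There are a map $\pi$ from $H$ to the nodes of $G_n$ and a coupling of
$X_1,\dots,X_m$ with independent lazy walks $Y_1,\dots,Y_m$, started
uniformly on $H$, such that $X_a(2t)=\pi(Y_a(t))$ for all $a$ and $t$.
\end{lemm}
\begin{proof}
Put $\pi(u,v)=(f(u+v),f(u-v))$. For each agent take independent symmetric
walks $U,V$ with steps $\pm\frac12$, started uniformly in
$\{1,\dots,2L\}$. Then $(U+V,U-V)$ is a simple random walk on $\Z^2$, so
$X=\pi(U,V)$ is a walk on $G_n$, while $Y(t)=(U(2t),V(2t))\bmod 2L$ is a
lazy walk. At time $0$, the pair $(U+V,U-V)\bmod 2L$ is uniform among pairs
of residues of equal parity. Since $f$ takes each value at one even and one
odd residue, every node comes from exactly two such pairs. Hence $X(0)$ is
uniform.
\end{proof}

A lazy walk $Y$ \emph{hits} a sequence of points $\beta_0,\dots,\beta_T$ if
$Y(t)=\beta_t$ for some $t\le T$.

\begin{lemm}\label{lemm:hit}
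There is a constant $c>0$ such that the following holds with $h=c/\log n$.
Let $r$ be an integer with $\log n\le r\le L$, and fix any points
$\beta_0,\dots,\beta_{r^2}$. A lazy walk hits this sequence with
probability at least
\begin{enumerate}
\item $h$, if it starts at a point within distance $6r$ of every $\beta_t$;
\item $hr^2/n$, if it starts at a uniform point.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $p_t$ be the $t$-step transition probability, and let $\sigma$ be the
first $t$ with $Y(t)=\beta_t$. By the Markov property at time $\sigma$,
\begin{equation}\label{eq:first}
  \sum_{t=0}^{r^2}\prob{Y(t)=\beta_t}\;\le\;
  \prob{\sigma\le r^2}\,\sum_{t=0}^{n}\max_{x,y}p_t(x,y).
\end{equation}
Before reduction modulo $2L$, a coordinate moves by $j$ in $t$ steps with
probability $b_t(j)=4^{-t}\binom{2t}{t+j}$. Stirling's formula gives
$b_t(0)=O(1/\sqrt{t+1})$, and $b_t(j)=\Omega(1/r)$ for $|j|\le 6r$ and
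$r^2/2\le t\le r^2$.

Since $b_t(j)$ decreases with $|j|$, its sum over a residue class modulo
$2L$ is at most $2b_t(0)+1/(2L)$: apart from the two central terms, bound
each term by the average of the next $2L$ values toward the origin. Thus
$p_t(x,y)=O(1/(t+1))$ for $t\le n$, and the sum on the right
of~\eqref{eq:first} is $O(\log n)$. The left side is at least
$(r^2/2)\cdot\Omega(1/r^2)=\Omega(1)$ in the first case, and it equals
$(r^2+1)/(4n)$ in the second.
\end{proof}

Both upper bounds use the parameters
\[
  \ell=\left\lceil\frac1h\sqrt{\frac{24\,n\log n}{m}}\right\rceil
      =\Theta\left(\sqrt{\frac{n\log^3n}{m}}\right),\qquad
  J=\left\lceil\frac{12\log n}{h}\right\rceil=\Theta(\log^2n).
\]

\noindent{\bf Few agents.}
Suppose that $\ell>L$, so that $m=O(\log^3n)$. For $r=L$ the distance
condition of Lemma~\ref{lemm:hit}(1) always holds. Hence a lazy walk avoids
a given sequence for $Jn$ steps with probability at most
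$(1-h)^J\le n^{-6}$. For all $a\ne b$, condition on $Y_b$ and apply this to
$Y_a$, with the constant sequence $Y_b(0)$ for broadcasting and with the
sequence $Y_b(t)$ for gossiping. In each scenario, with probability at
least $1-n^{-4}$, the process ends within
\begin{equation}\label{eq:few}
  2Jn=O(n\log^2n)=O\left(n\log^5n/m\right)
\end{equation}
steps.

\medskip
\noindent{\bf Many agents.}
In the lemmas leading to the upper bounds we may therefore assume
$\ell\le L$. Then the \emph{ball} $B(x)$ of radius $\ell$ around $x\in H$
has at least $4\ell^2$ points, and any two points are joined by
$K=\lceil L/\ell\rceil\le 2L/\ell$ hops of length at most $\ell$. The value
of $\ell$ is chosen for the following observation.
\begin{itemize}
\item[$(*)$] Condition on the walks of at most two agents. Suppose that the
walk of each remaining agent then has a certain property with probability
at least $h^2\ell^2/(2n)$. By independence, the probability that none of
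them has it is at most $\exp(-(m-2)h^2\ell^2/(2n))\le n^{-6}$.
\end{itemize}

\section{The Broadcasting scenario}\label{sec:bs}

\subsection{An upper bound on the broadcasting time}
Say that a set $S\subseteq H$ \emph{feeds} a point $y$ if some agent $a$
has $Y_a(0)\in S$ and $Y_a(t)=y$ for some $t\le\ell^2$.

\begin{lemm}\label{lemm:feed}
With probability $1-O(n^{-4})$,
\begin{enumerate}
\item every ball $B(x)$ feeds all points within distance $2\ell$ of $x$; and
\item the set $\{Y_1(t):t\le J\ell^2\}$ feeds all points of some ball.
\end{enumerate}
\end{lemm}
\begin{proof}
Condition on $Y_1$, and fix $x$ and a set $S\subseteq B(x)$ with
$|S|\ge 2h\ell^2$. Let $y$ be within distance $2\ell$ of $x$. For $a\ne1$,
the walk $Y_a$ starts in $S$ with probability at least $h\ell^2/(2n)$. By
Lemma~\ref{lemm:hit}(1), it then visits $y$ within $\ell^2$ steps with
probability at least $h$. So by $(*)$, the set $S$ feeds all such $y$
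except with probability $4n\cdot n^{-6}$. Taking $S=B(x)$ for each $x$
proves the first claim.

For the second, it is enough that $Y_1$ visit every point of some such set
$S$. Cut its first $J\ell^2$ steps into $J$ intervals of length $\ell^2$.
For an interval that starts at $x$, let $Z\in[0,1]$ be the fraction of
$B(x)$ visited during it. Given the past, $Z$ has mean at least $h$ by
Lemma~\ref{lemm:hit}(1), so $Z\ge h/2$ with probability at least $h/2$. In
that case the visited part of $B(x)$ has at least $2h\ell^2$ points. All
$J$ intervals fail with probability at most $(1-h/2)^J\le n^{-6}$.
\end{proof}

\begin{theo}\label{theo:UBB}
With probability at least $1-1/n^2$,
\[
  \bt=O\left(\frac{n\log^{3/2}n}{\sqrt m}+\frac{n\log^5n}{m}\right)
     =\tilde O\left(\frac n{\sqrt m}\right).
\]
\end{theo}
\begin{proof}
By~\eqref{eq:few} we may assume $\ell\le L$. Suppose that the conclusions
of Lemma~\ref{lemm:feed} hold. Call a point $y$ \emph{reached} once an
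informed agent has visited $\pi(y)$. If all of $S$ is reached by time
$\tau$, then the agents with $Y_a(0)\in S$ are informed by then, so every
point fed by $S$ is reached by time $\tau+2\ell^2$. Hence some ball is
entirely reached by time $2(J+1)\ell^2$. Moreover, $B(x)$ feeds all of
$B(x')$ whenever $x'$ is within distance $\ell$ of $x$. After $K$ such hops
all of $H$ is reached, and therefore
$\bt\le 2(J+1+K)\ell^2=O(\ell L+\ell^2\log^2n)$.
\end{proof}

\subsection{A lower bound on the broadcasting time}
Here we work directly on $G_n$. Along any chain of agents the rumor traces
a single path. We compare the probability of that path with its
probability under a single random walk.

\begin{defi}[Carrier]
A path $w=(w_0,\dots,w_T)$ in $G_n$ is a \emph{carrier} if, for some
$k\ge0$, there are distinct agents $a_0=1,a_1,\dots,a_k$ and times
$0\le t_1<\dots<t_k\le T$ such that, with $t_0=0$ and $t_{k+1}=T$,
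\begin{equation}\label{eq:carrier}
  X_{a_j}(t-t_j)=w_t\qquad
  \text{for all } 0\le j\le k \text{ and } t_j\le t\le t_{j+1}.
\end{equation}
A path is \emph{long} if some $w_t$ lies at least $L/4$ columns away from
$w_0$.
\end{defi}

\begin{lemm}\label{lemm:carrier}
For $T\ge1$, a long carrier with $T$ steps exists with probability at most
\[
  2\exp\left(\frac{(T+1)m}{n}-\frac{n}{32\,T}\right).
\]
\end{lemm}
\begin{proof}
Let $\mu(w)$ be the probability that one walk with a uniform start follows
$w$. Fix the agents and the times. Condition~\eqref{eq:carrier} asks each
$a_j$ to begin its piece at $w_{t_j}$, which has probability $1/n$, and
then to follow that piece. The agents are independent and each step of $w$
belongs to exactly one piece, so~\eqref{eq:carrier} has probability
$n^{-k}\mu(w)$. Summing over the times and the agents,
\[
  \prob{w\text{ is a carrier}}\le
  \mu(w)\sum_{k\ge0}\binom{T+1}{k}\left(\frac mn\right)^k
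  =\mu(w)\left(1+\frac mn\right)^{T+1}.
\]
Now sum over the long paths. Their total $\mu$-measure is at most
$2e^{-n/(32T)}$, by~\eqref{eq:max} with $\lambda=L/4$ applied to the
horizontal coordinate of the walk before folding.
\end{proof}

\begin{theo}\label{theo:LBB}
For every $0<\eps\le1/8$,
\begin{equation}\label{eq:lower}
  \prob{\bt\le\frac{\eps n}{\sqrt m}}\le
  \min\left\{\left(\frac34\right)^{m-1}+6e^{-\sqrt m/(64\eps)},\;\;
  \eps\sqrt m+\frac mn\right\}.
\end{equation}
In particular, with probability at least $1-1/n^2$,
\[
  \bt>\frac{n}{8\sqrt m}\ \text{ if } m\ge300\log^2n,
  \qquad
  \bt>\frac{n}{\sqrt m\log n}\ \text{ if } m\ge8\log n.
\]
For $m<8\log n$, the latter bound holds with probability $1-o(1)$.
\end{theo}
\begin{proof}
Let $T=\lfloor\eps n/\sqrt m\rfloor$. At most $L/2+1\le 3L/4$ columns are
at distance less than $L/4$ from a given one. So, except with probability
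$(3/4)^{m-1}$, there is an agent $b$ for which $X_b(0)$ lies at least $L/4$
columns away from $X_1(0)$.

Suppose that $b$ is informed by time $T$. An agent other than the source
learns the rumor either from the source at time $0$ or from an agent
informed strictly earlier. Tracing back from $b$ thus gives distinct agents
$1=a_0,a_1,\dots,a_k=b$, where $a_j$ is informed by $a_{j-1}$ at time $t_j$
and $t_1<\dots<t_k\le T$. The path that follows $a_j$ during
$[t_j,t_{j+1}]$ is a carrier. It starts at $X_1(0)$ and passes through
$X_b(0)$, so it is long. This is impossible if $T=0$. Otherwise, by
Lemma~\ref{lemm:carrier} and since $\eps\le1/(64\eps)$, it has probability
at most
\[
  2\exp\left(1+\eps\sqrt m-\frac{\sqrt m}{32\eps}\right)
  \le 6e^{-\sqrt m/(64\eps)}.
\]

For the second bound in~\eqref{eq:lower}, note that $\bt\le T$ forces
$X_1(t)=X_b(0)$ for some $t\le T$ and $b\ne1$, and that each of these
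events has probability $1/n$. The remaining claims follow by taking
$\eps=1/8$ and $\eps=1/\log n$.
\end{proof}

Some condition on $m$ is necessary for a polynomially small failure
probability. When $m=2$, Lemma~\ref{lemm:hit}(2) shows that, for any fixed
$\alpha>0$, either scenario ends within $n/\log^{\alpha}n$ steps with
probability $\Omega(1/\log^{\alpha+1}n)$. The proofs of the lower bounds
in~\cite{PPPU10} assume $m=\Omega(\log^3n)$, through Lemma~8 of that paper.

\section{The Gossiping scenario}\label{sec:gs}

\subsection{The probability of a relay between two walks}
We say that $a$ and $b$ \emph{meet} at lazy step $t$ if $Y_a(t)=Y_b(t)$. By
Lemma~\ref{lemm:unfold}, they then exchange their rumors on $G_n$ at time
$2t$. \emph{Round} $k$ is the interval $[2k\ell^2,2(k+1)\ell^2]$ of lazy
steps.

\begin{defi}[Base, calm agent]
The \emph{base} of agent $a$ in round $k$ is the point $Y_a(2k\ell^2)$. The
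agent is \emph{calm} in that round if $Y_a$ stays within distance $2\ell$
of the base throughout the round.
\end{defi}

Being calm depends only on the increments made during the round. It has
probability at least $1/2$, by~\eqref{eq:max}, because each coordinate
accumulates variance $\ell^2$ in a round. Note also that, as $Y_a(0)$ is
uniform on the group $H$, for each fixed $s$
\begin{equation}\label{eq:indep}
  Y_a(s)\text{ is uniform and independent of all past and future
  increments of }Y_a.
\end{equation}

Call $(a,b)$ a \emph{$k$-link} if $a$ is calm in round $k$, $b$ is calm in
round $k+1$, and their bases in these rounds are within distance $3\ell$.
We allow $a=b$. A \emph{relay} for the link is another agent that meets $a$
in the second half of round $k$ and meets $b$ in the first half of round
$k+1$.

\begin{lemm}\label{lemm:relay}
Condition on any walks $Y_a,Y_b$ for which $(a,b)$ is a $k$-link. Then each
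other agent $g$ is a relay for it with probability at least $h^2\ell^2/n$.
\end{lemm}
\begin{proof}
Let $s=2(k+1)\ell^2$ be the instant between the two rounds, and let $x$ be
the base of $a$ in round $k$. The point $z=Y_g(s)$ lies in $B(x)$ with
probability at least $\ell^2/n$. Fix such a $z$. By~\eqref{eq:indep} and
the symmetry of the increments,
\[
  \bigl(Y_g(s-t)\bigr)_{0\le t\le\ell^2}\qquad\text{and}\qquad
  \bigl(Y_g(s+t)\bigr)_{0\le t\le\ell^2}
\]
are independent lazy walks started at $z$. For these $t$, the points
$Y_a(s-t)$ are within distance $3\ell$ of $z$, and the points $Y_b(s+t)$
are within distance $6\ell$ of $z$. By Lemma~\ref{lemm:hit}(1), with
probability at least $h^2$ the first walk hits the first sequence and the
second walk hits the second.
\end{proof}

\subsection{An upper bound on the gossiping time}
We use rounds $0,\dots,K+2$. The next lemma provides the agents along a
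route, the relays between them, and the two ends of the route.

\begin{lemm}\label{lemm:route}
With probability $1-O(n^{-3})$, the following hold for all $1\le k\le K$.
\begin{enumerate}
\item Every ball contains the round-$k$ base of an agent that is calm in
round $k$.
\item Every $k$-link has a relay.
\item Every agent meets, in round $0$, an agent that is calm in round $1$.
It also meets, in round $K+2$, an agent that is calm in round $K+1$.
\end{enumerate}
\end{lemm}
\begin{proof}
There are $O(n^3)$ requirements in all, so it suffices to check that $(*)$
applies to each. In (1), by~\eqref{eq:indep}, an agent has its base in a
given ball and is calm with probability at least $\ell^2/(2n)$. In (2), fix
$a,b,k$, condition on $Y_a$ and $Y_b$, and use Lemma~\ref{lemm:relay}. In
(3), condition on the walk of the given agent. Another agent meets it in a
specified round with probability at least $h\ell^2/n$, by
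Lemma~\ref{lemm:hit}(2). By~\eqref{eq:indep}, this is independent of that
agent being calm in a different round, so both happen with probability at
least $h\ell^2/(2n)$.
\end{proof}

\begin{theo}\label{theo:UBG}
With probability at least $1-1/n^2$,
\[
  \gt=\tilde O\left(\frac n{\sqrt m}\right).
\]
More precisely, $\gt=O(n\log^{3/2}n/\sqrt m)$ if $m\ge24c^{-2}\log^3n$, and
$\gt=O(n\log^2n)$ otherwise.
\end{theo}
\begin{proof}
The second case is $\ell>L$, which is settled by~\eqref{eq:few}. In the
first, suppose that the conclusions of Lemma~\ref{lemm:route} hold, and
take any two agents $a$ and $b$. By (3), agent $a$ meets in round $0$ some
$a_1$ that is calm in round $1$, and $b$ meets in round $K+2$ some
$a_{K+1}$ that is calm in round $K+1$. Let $x_1$ and $x_{K+1}$ be the
corresponding bases, and join them by points $x_1,x_2,\dots,x_{K+1}$ with
hops of length at most $\ell$. For $1<k\le K$, use (1) to choose an agent
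$a_k$ that is calm in round $k$ with base in $B(x_k)$.

Each $(a_k,a_{k+1})$ is a $k$-link, so it has a relay by (2). By induction,
$a_k$ knows the rumor of $a$ by the middle of round $k$. Hence $b$ knows it
by the end of round $K+2$. A round lasts $4\ell^2$ steps on $G_n$, so
$\gt\le4(K+3)\ell^2=O(\ell L)$.
\end{proof}

\subsection{A lower bound on the gossiping time}

\begin{theo}\label{theo:LBG}
All the statements of Theorem~\ref{theo:LBB} hold with $\gt$ in place of
$\bt$. They hold even for the time at which the rumor of agent $1$ alone
has reached everyone.
\end{theo}
\begin{proof}
In the definition of a carrier, replace $X_{a_j}(t-t_j)$ by $X_{a_j}(t)$.
By stationarity, $a_j$ is at $w_{t_j}$ at time $t_j$ with probability
$1/n$, so the proof of Lemma~\ref{lemm:carrier} is unchanged. In the proof
of Theorem~\ref{theo:LBB}, replace $X_b(0)$ by $X_b(T)$ for the first bound
and by $X_b(t)$ for the second. At any fixed time, the positions of the
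agents $b\ne1$ are again uniform and independent of each other and of
$X_1$, and the carrier traced back from $b$ ends at $X_b(T)$.
\end{proof}

\noindent{\bf Remark (the torus).}
On the $L\times L$ torus, let $f$ be reduction modulo $L$ and count columns
cyclically. The lower bounds are unaffected. If $L$ is odd, $f$ still takes
each value at one even and one odd residue modulo $2L$, so the upper bounds
are unaffected too. If $L$ is even, the torus is bipartite, moving agents
that start in different classes never meet, and gossiping cannot finish
unless all agents start in one class. Theorem~\ref{theo:UBB} then survives
with other constants. Indeed, $\pi$ maps $H$ evenly onto one class, which
we may take to be that of the source. Use only the agents that start in
this class; there are at least $m/3$ of them with probability
$1-e^{-\Omega(m)}$, and for few agents only the source is needed. Whenever
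a walk is required to visit a target $y$, require also that its next move
go to the right of $\pi(y)$. This costs a factor $4$ in probability and
covers the other class.

\end{document}
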